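\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cj}{\mathcal{C}}
\newcommand{\HS}{\mathcal{S}_2}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}

\title{\bf When reproducing kernels miss unboundedness: truncated Toeplitz operators with nonnegative symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

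\begin{document}
\maketitle

\begin{abstract}
We construct a Blaschke product $\Theta$ and a nonnegative function $\varphi$, lying in $L^p(\T)$ for every $p<\infty$, such that the truncated Toeplitz operator $A_\varphi$ is unbounded on the model space $\K_\Theta$ although it is uniformly bounded on the normalized reproducing kernels and their conjugates. Thus the reproducing kernel thesis is false for truncated Toeplitz operators, which settles a question of Baranov, Chalendar, Fricain, Mashreghi, and Timotin. The corresponding test for compactness fails on the same space. The symbols are sums of blocks pushed to the boundary by automorphisms, following a scheme of Looi for Bergman spaces. We also find the exact size of the failure. On every model space, a Hilbert--Schmidt truncated Toeplitz operator satisfies the thesis up to the square root of the logarithm of its stable rank. In dimension $n$ the optimal loss is of order $\sqrt{\log n}$, and the optimal loss in Cohn's test for Carleson measures is of order $\log n$.
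\end{abstract}

\section{Introduction}

A bounded operator on a space of analytic functions is uniformly bounded on the normalized reproducing kernels. A class of operators satisfies the \emph{reproducing kernel thesis} if the converse holds within that class. On the Hardy space this is true for Toeplitz operators and, by a theorem of Bonsall \cite{Bonsall}, for Hankel operators. Baranov, Chalendar, Fricain, Mashreghi, and Timotin \cite{BCFMT} asked whether it is true for the compressions of Toeplitz operators to model spaces, that is, for the truncated Toeplitz operators of Sarason \cite{Sarason}.

We prove that the answer is no, even for nonnegative symbols. We then prove a substitute for the thesis that is valid on every model space and loses only the square root of a logarithm. Our examples show that this loss cannot be reduced.

Let $\ell$ be normalized arc length on the unit circle $\T$. For a nonconstant inner function $\Theta$, let $P_\Theta$ be the orthogonal projection of $L^2=L^2(\T,\ell)$ onto the model space $\K_\Theta=H^2\ominus\Theta H^2$. The reproducing kernel at $\lambda\in\D$ and the conjugate kernel are
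\[
K_\lambda^\Theta(z)=\frac{1-\overline{\Theta(\lambda)}\Theta(z)}{1-\overline\lambda z},
\qquad
\widetilde K_\lambda^\Theta(z)=\frac{\Theta(z)-\Theta(\lambda)}{z-\lambda}.
\]
We write $k_\lambda$ and $\tilde k_\lambda$ for their normalizations in $L^2$. The truncated Toeplitz operator with symbol $\varphi\in L^2$ is
\[
A_\varphi f=A_\varphi^\Theta f=P_\Theta(\varphi f),\qquad f\in\K_\Theta\cap H^\infty .
\]
Its domain is dense and contains both families of kernels. It is called bounded if it has a bounded extension to $\K_\Theta$. Put
\[
\rho(A)=\sup_{\lambda\in\D}\max\bigl\{\norm{Ak_\lambda},\,\|A\tilde k_\lambda\|\bigr\},
\qquad
\beta(A)=\sup_{\lambda\in\D}\abs{\inner{Ak_\lambda}{k_\lambda}}.
\]
Thus $\beta(A)$ is the supremum norm of the Berezin transform. The question of \cite{BCFMT} is whether $\rho(A_\varphi)<\infty$ implies that $A_\varphi$ is bounded.

\begin{theorem}\label{thm:main}
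There are a Blaschke product $\Theta$ whose zeros accumulate only at $1$, and nonnegative functions
\[
\varphi,\psi\in C^\infty(\T\setminus\{1\})\cap\bigcap_{p<\infty}L^p,
\]
such that both $A=A_\varphi$ and $A=A_\psi$ satisfy
\[
\rho(A)<\infty,
\qquad
\norm{Ak_\lambda}+\|A\tilde k_\lambda\|\longrightarrow0\quad\text{as }\lambda\to1,
\]
while $A_\varphi$ is unbounded and $A_\psi$ is bounded but not compact.
\end{theorem}

In this space $k_\lambda\rightharpoonup0$ as $\lambda\to1$. At every other point of $\T$ the function $\Theta$ is analytic and the kernels converge in norm. Hence $A_\psi$ tends to zero along every weakly null sequence of normalized kernels, which is the natural kernel test for compactness.

\subsection*{Relation to earlier work on the thesis}
It is shown in \cite{BCFMT} that the kernels $k_\lambda$ alone do not suffice, and this is the reason for including $\tilde k_\lambda$ in the question. That example says nothing about real symbols, for which the two tests coincide. The same paper gives positive answers for Toeplitz matrices, where $\Theta=z^n$, and for singular inner functions with a single atom. To our knowledge the general question has remained open, for complex as well as for nonnegative symbols.

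For $\varphi\geq0$, the operator $A_\varphi$ is bounded exactly when $\K_\Theta$ embeds in $L^2(\varphi\,d\ell)$. Cohn \cite{Cohn} proved that such embeddings can be tested on reproducing kernels when $\Theta$ is one-component. Nazarov and Volberg \cite{NV} proved that Cohn's test fails for general $\Theta$, and a characterization of the embeddings was later obtained from two-weight theory \cite{LSSUW}. Cohn's test is the condition $\beta(A_\varphi)<\infty$, which is weaker than $\rho(A_\varphi)<\infty$. Theorem~\ref{thm:main} therefore strengthens the conclusion of \cite{NV}; see also Remark~\ref{rem:NV}.

\subsection*{The size of the failure}
Our second theorem says how much of the thesis survives. Here $\HS$ is the Hilbert--Schmidt class, and throughout the paper $c$ and $C$ denote positive absolute constants.

\begin{theorem}\label{thm:log}
Let $\Theta$ be any nonconstant inner function. Every nonzero truncated Toeplitz operator $A\in\HS$ on $\K_\Theta$ satisfies
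\begin{equation}\label{eq:log}
\norm A\leq C\rho(A)\left(1+\log\frac{\norm A_{\HS}}{\norm A}\right)^{1/2}.
\end{equation}
In particular, $\norm A\leq C\sqrt{\log n}\,\rho(A)$ if $A$ has rank at most $n$, where $n\geq2$. Conversely, for every $n\geq2$ there are a Blaschke product of degree $n$ and a smooth nonnegative symbol $h$ with
\[
\norm{A_h}\geq c\sqrt{\log n}\,\rho(A_h)>0.
\]
\end{theorem}

\subsection*{A consequence for Carleson measures}
Theorem~\ref{thm:log} and its proof give the sharp quantitative form of the Nazarov--Volberg theorem.

\begin{corollary}\label{cor:cohn}
Let $\Theta$ be a Blaschke product of degree $n\geq2$ and let $\nu$ be a finite positive measure on $\T$. Then
\[
\int\abs f^2d\nu\leq C\log n\,\Bigl(\sup_{\lambda\in\D}\int\abs{k_\lambda}^2d\nu\Bigr)\norm f^2,
\qquad f\in\K_\Theta .
\]
The order $\log n$ is optimal for every $n$.
\end{corollary}

\subsection*{Outline of the proofs}
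The plan for Theorem~\ref{thm:main} is due to Looi \cite{Looi}, who used it to produce a noncompact Toeplitz operator on the Bergman space with an integrable symbol and a Berezin transform vanishing at the boundary. One starts from blocks of norm one with very small Berezin transform and gives them smooth symbols by mollifying point masses. Automorphisms then carry the blocks toward the boundary. This preserves their norms but shrinks the integrals of their symbols, and rapidly escaping blocks hardly interact.

Two changes are needed here. First, automorphisms do not preserve a model space, so each block has to carry its own factor of $\Theta$. Second, the blocks in \cite{Looi} approximate operators of rank one, and Theorem~\ref{thm:log} rules this out. We instead build a model space whose Clark basis is indexed by a binary tree, and take a symbol concentrated at the leaves. The underlying pair of measures, a Cantor measure together with point masses off its support, is modelled on an example of Lacey, Sawyer, and Uriarte-Tuero \cite{LSU}. Because the blocks are positive, a small Berezin transform forces $\rho$ to be small as well.

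The proof of \eqref{eq:log} is variational. We maximize the quadratic form of $A$ against a variable weight on $\T$, with a penalty for irregular weights. The kernel test makes a maximizer nearly orthogonal to every kernel. It can therefore be split by a partition of unity at little cost, while the splitting improves the weight by a definite amount. The splitting identity is a version of the IMS localization formula \cite[Section~3.1]{CFKS}. The weight is updated as in probabilistic bisection \cite{Horstein}, with the conformal barycenter \cite{DE} in place of the median.

\section{Preliminaries}

The formula $\Cj f=\Theta\overline{zf}$ defines an antilinear isometric involution of $L^2$ that commutes with $P_\Theta$ and exchanges $k_\lambda$ and $\tilde k_\lambda$; see \cite{Sarason}. It follows that $\Cj A_\varphi\Cj=A_{\overline\varphi}$. Hence
\begin{equation}\label{eq:symmetry}
\rho(A_{\overline\varphi})=\rho(A_\varphi),
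\qquad\text{and}\qquad
\|A_\varphi\tilde k_\lambda\|=\norm{A_\varphi k_\lambda}\ \text{ if $\varphi$ is real.}
\end{equation}

The Clark measure $\sigma$ of $\Theta$ is defined by
\[
\operatorname{Re}\frac{1+\Theta(z)}{1-\Theta(z)}=\int_\T\frac{1-\abs z^2}{\abs{\zeta-z}^2}\,d\sigma(\zeta).
\]
We use the following theorem of Clark and Poltoratski \cite{Clark,Poltoratski}. Every $f\in\K_\Theta$ has nontangential limits $\sigma$-almost everywhere, and passing to these limits is a unitary map of $\K_\Theta$ onto $L^2(\sigma)$. Since $\Theta=1$ $\sigma$-almost everywhere, in $L^2(\sigma)$ we have
\begin{equation}\label{eq:clark-kernels}
K_\lambda^\Theta(\zeta)=\frac{1-\overline{\Theta(\lambda)}}{1-\overline\lambda\zeta},
\qquad
\widetilde K_\lambda^\Theta(\zeta)=\frac{1-\Theta(\lambda)}{\zeta-\lambda},
\end{equation}
and the reproducing property becomes
\begin{equation}\label{eq:clark-formula}
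f(z)=(1-\Theta(z))\int_\T\frac{f(\zeta)}{1-z\overline\zeta}\,d\sigma(\zeta).
\end{equation}
Every positive measure on $\T$ consisting of $n$ atoms is the Clark measure of a Blaschke product of degree $n$. In that case $\K_\Theta$ is an $n$-dimensional space of functions continuous on $\overline\D$, and the atoms are the solutions of $\Theta=1$.

\begin{lemma}\label{lem:positive}
If $h\geq0$ is bounded, then $\rho(A_h)^2\leq\norm{A_h}\,\beta(A_h)$.
\end{lemma}

\begin{proof}
Since $A_h\geq0$, we have $A_h^2\leq\norm{A_h}A_h$. Evaluate both quadratic forms at $k_\lambda$ and use \eqref{eq:symmetry}.
\end{proof}

For $0<s<1$, put
\[
\tau_s(z)=\frac{z-s}{1-sz},
\qquad
(U_sf)(z)=\frac{\sqrt{1-s^2}}{1-sz}\,f(\tau_s(z)).
\]

\begin{lemma}\label{lem:covariance}
The operator $U_s$ maps $\K_\Theta$ unitarily onto $\K_{\Theta\circ\tau_s}$. If $h$ is real and bounded, then $A_h^\Theta$ and $A_{h\circ\tau_s}^{\Theta\circ\tau_s}$ have the same norm and the same value of $\rho$.
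\end{lemma}

\begin{proof}
By a change of variables, $U_s$ is unitary on $L^2$. It maps $H^2$ onto $H^2$ and $\Theta H^2$ onto $(\Theta\circ\tau_s)H^2$, and it intertwines multiplication by $h$ with multiplication by $h\circ\tau_s$. Hence it intertwines the two compressions. The formula for $(U_sf)(\lambda)$ shows that $U_s^*K_\lambda^{\Theta\circ\tau_s}$ is a nonzero multiple of $K^\Theta_{\tau_s(\lambda)}$. Now apply \eqref{eq:symmetry}.
\end{proof}

\section{Three ingredients of the construction}

\subsection{A model space with localized kernels}

Fix $n\geq2$ and choose $N\geq0$ with $2^{N+1}-1\leq n<2^{N+2}-1$. Let $W$ be a set of $n$ binary words consisting of all words of length at most $N$, including the empty word, and some words of length $N+1$. We write $\abs w$ for the length of $w$, and $w\wedge u$ for the longest common initial segment of $w$ and $u$. Set $r=1/20$ and
\[
a_w=\sum_{i=1}^{\abs w}w_ir^{i-1},
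\qquad
x_w=a_w-r^{\abs w},
\qquad
I_w=\bigl[a_w-r^{\abs w},\,a_w+2r^{\abs w}\bigr].
\]
The intervals $I_{w0}$ and $I_{w1}$ are contained in $I_w$. They lie at distance at least $\frac12r^{\abs w}$ from each other and from $x_w$. Consequently, for distinct $w,u\in W$ and any word $v$ of length $N+1$,
\begin{equation}\label{eq:distances}
\tfrac12r^{\abs{w\wedge u}}\leq\abs{x_w-x_u}\leq3r^{\abs{w\wedge u}},
\qquad
\tfrac12r^{\abs{w\wedge v}}\leq\abs{x_w-a_v}\leq3r^{\abs{w\wedge v}}.
\end{equation}
All these points belong to $[-1,2]$, and on this interval
\[
\tfrac2\pi\abs{x-t}\leq\abs{e^{ix}-e^{it}}=\abs{2\sin\tfrac{x-t}2}\leq\abs{x-t}.
\]
Let $\vartheta$ be a Blaschke product of degree $n$ with Clark measure
\[
\sigma=\sum_{w\in W}\sigma_w\delta_{\zeta_w},
\qquad
\zeta_w=e^{ix_w},
\qquad
\sigma_w=(2r^2)^{\abs w}.
\]
The functions $\sigma_w^{-1/2}1_{\{\zeta_w\}}\in L^2(\sigma)$ correspond to an orthonormal basis $(e_w)$ of $\K_\vartheta$.

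\begin{lemma}\label{lem:localized}
For every $\lambda\in\D$, we have $\sum_{w\in W}\abs{\inner{k_\lambda}{e_w}}\leq C$.
\end{lemma}

\begin{proof}
Let $\alpha=\sqrt2\,r$. By \eqref{eq:clark-kernels}, the numbers $\abs{\inner{k_\lambda}{e_w}}$ are proportional to
\[
y_w=\frac{\alpha^{\abs w}}{\abs{\zeta_w-\lambda}}.
\]
They are all at most $1$, so it suffices to prove that $\sum_wy_w\leq C\max_wy_w$.

Let $\zeta_u$ be an atom nearest to $\lambda$, and let $d=\abs{\zeta_u-\lambda}$. For $0\leq j\leq\abs u$, let $u^j$ be the initial segment of $u$ of length $j$, and put
\[
t_j=\frac{\alpha^j}{\max(d,r^j)}=\min\bigl(\alpha^j/d,\,2^{j/2}\bigr).
\]
Suppose that $w\neq u$ and $\abs{w\wedge u}=j$. Then
\[
\abs{\zeta_w-\lambda}\geq\max\bigl(d,\tfrac12\abs{\zeta_w-\zeta_u}\bigr)\geq c\max(d,r^j).
\]
All such words extend $u^j$, so their values of $\alpha^{\abs w}$ add up to at most $\alpha^j/(1-2\alpha)$. Hence
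\[
\sum_{w\neq u}y_w\leq C\sum_{j=0}^{\abs u}t_j\leq C\max_{0\leq j\leq\abs u}t_j .
\]
The last step holds because $t_j$ is the minimum of a decreasing and an increasing geometric sequence. Finally, $\abs{\zeta_{u^j}-\lambda}\leq d+3r^j$, and so $t_j\leq4y_{u^j}$.
\end{proof}

\subsection{Positive blocks with small Berezin transform}

\begin{lemma}\label{lem:block}
For every $n\geq2$ there are a Blaschke product $\vartheta$ of degree $n$ and a nonnegative $h\in C^\infty(\T)$, vanishing near $1$ and near $-1$, such that
\[
\norm{A_h^\vartheta}=1,
\qquad
\beta(A_h^\vartheta)\leq\frac C{\log n},
\qquad
\rho(A_h^\vartheta)\leq\frac C{\sqrt{\log n}}.
\]
\end{lemma}

\begin{proof}
We keep the notation above. Let $\nu$ be the uniform probability measure on the points $e^{ia_v}$ with $\abs v=N+1$. None of them is an atom of $\sigma$, so we may define
\[
J:\K_\vartheta\to L^2(\nu),\qquad Jf=\frac f{1-\vartheta}.
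\]
By \eqref{eq:clark-formula}, $(Je_w)(z)=\sigma_w^{1/2}/(1-z\overline{\zeta_w})$. If $\abs w=k$, then the words $v$ extending $w$ carry $\nu$-mass $2^{-k}$. For $j<k$, those with $\abs{w\wedge v}=j$ carry mass $2^{-j-1}$.

\medskip\noindent
\emph{Step 1: $J$ is bounded on the kernels.} By \eqref{eq:distances},
\[
\norm{Je_w}^2\leq C(2r^2)^k\sum_{j=0}^k2^{-j}r^{-2j}\leq C.
\]
Lemma~\ref{lem:localized} and the triangle inequality give $\norm{Jk_\lambda}\leq C$ for all $\lambda\in\D$.

\medskip\noindent
\emph{Step 2: $J$ has large norm.} Define a unit vector $g\in L^2(\nu)$ by $g(e^{ia_v})=e^{-ia_v/2}$. Since $1-e^{it}=-2ie^{it/2}\sin(t/2)$,
\[
\abs{\inner{Je_w}g}=\sigma_w^{1/2}\,\Biggl|\,\sum_{\abs v=N+1}\frac{2^{-N-1}}{2\sin\frac{a_v-x_w}2}\Biggr|.
\]
If $v$ extends $w$, then $0<a_v-x_w\leq3r^k$. These words contribute at least $\frac13(2r)^{-k}$ to the sum. By \eqref{eq:distances}, the absolute values of the other terms add up to at most
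\[
\pi\sum_{j<k}2^{-j-1}r^{-j}\leq\frac\pi{18}(2r)^{-k}.
\]
As $\frac13-\frac\pi{18}>\frac17$, we obtain $\abs{\inner{Je_w}g}\geq\frac172^{-k/2}$. There are $2^k$ words of length $k$, so
\[
\norm J^2\geq\sum_{\abs w\leq N}\abs{\inner{Je_w}g}^2\geq\frac{N+1}{49}\geq c\log n.
\]

\medskip\noindent
\emph{Step 3: mollification.} The operator $J^*J$ has quadratic form $\int\abs f^2\abs{1-\vartheta}^{-2}d\nu$. Let $h_\epsilon$ be the convolution of the measure $\abs{1-\vartheta}^{-2}\nu$ with a smooth nonnegative bump of integral one and width $\epsilon$. Since $\K_\vartheta$ is a finite-dimensional space of continuous functions, $A_{h_\epsilon}\to J^*J$ in norm as $\epsilon\to0$. For small $\epsilon$, the function $h=h_\epsilon/\norm{A_{h_\epsilon}}$ therefore satisfies the first two assertions, and Lemma~\ref{lem:positive} gives the third. Since $0\leq a_v\leq2$, rotating both $h$ and $\vartheta$ through the angle $\frac12$ places $\supp h$ in the open upper half of $\T$. The rotation does not change the three quantities.
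\end{proof}

\subsection{Transport and separation}

For a bounded function $g\geq0$ and an inner function $\eta$, write
\[
\mathcal E(g,\eta)=\sup\Bigl\{\int g\abs f^2d\ell:\ f\in\K_\eta,\ \norm f=1\Bigr\}.
\]

\begin{lemma}\label{lem:transport}
Let $\vartheta$ and $h$ be as in Lemma~\ref{lem:block}, and put $\vartheta_s=\vartheta\circ\tau_s$ and $h_s=h\circ\tau_s$. Then $h_s$ vanishes near $1$, and the following statements hold as $s\to1$.
\begin{itemize}
\item[(a)] The zeros of $\vartheta_s$ and the support of $h_s$ converge to $1$. Moreover, $\abs{\vartheta_s'(1)}\to\infty$, and $\norm{h_s}_{L^p}\to0$ for every $p<\infty$.
\item[(b)] $\mathcal E(h_s,\eta)\to0$ for every finite Blaschke product $\eta$.
\item[(c)] $\mathcal E(g,\vartheta_s)\to0$ for every bounded $g\geq0$ that vanishes near $1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\tau_s(1)=1$ and $\tau_s'(1)=(1+s)/(1-s)$. Also, $\tau_s^{-1}\to1$ uniformly on compact subsets of $\overline\D\setminus\{-1\}$. Since $\vartheta'(1)\neq0$ and $\norm{h_s}_\infty=\norm h_\infty$, these facts give the first assertion and (a). The unit ball of $\K_\eta$ is bounded in $L^\infty$, so (b) follows from $\norm{h_s}_{L^1}\to0$. A unit vector of $\K_{\vartheta_s}$ has the form $U_sf$ with $f$ a unit vector of $\K_\vartheta$. Such $f$ are uniformly bounded, and $\sqrt{1-s^2}/\abs{1-sz}\to0$ uniformly on $\supp g$. This proves (c).
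\end{proof}

\section{Construction of the inner function and the symbols}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Selecting the blocks.}
For each $m\geq1$, take a pair from Lemma~\ref{lem:block} whose degree is so large that $\rho\leq2^{-m}$. Compose both members of the pair with $\tau_{s_m}$, and call the result $(\Theta_m,\varphi_m)$. By Lemma~\ref{lem:covariance}, for any choice of $s_m$,
\begin{equation}\label{eq:block-data}
\norm{A_{\varphi_m}^{\Theta_m}}=1,\qquad\rho\bigl(A_{\varphi_m}^{\Theta_m}\bigr)\leq2^{-m}.
\end{equation}
Using Lemma~\ref{lem:transport}, we choose $s_1,s_2,\dots$ successively so that:
\begin{itemize}
\item[(i)] the zeros $a$ of $\Theta_m$ satisfy $\sum\abs{1-a}\leq2^{-m}$, and $\abs{\Theta_m'(1)}\geq1$;
\item[(ii)] $\supp\varphi_m$ lies within $2^{-m}$ of $1$, and $\norm{\varphi_m}_{L^m}\leq2^{-m}$;
\item[(iii)] $\mathcal E(\varphi_m,\Theta_j)\leq4^{-m-j}$ and $\mathcal E(\varphi_j,\Theta_m)\leq4^{-m-j}$ for all $j<m$.
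\end{itemize}
Multiplying $\Theta_m$ by a unimodular constant changes none of this. By (i), we may thus assume that $\Theta=\prod_m\Theta_m$ is a convergent Blaschke product. Its zeros accumulate only at $1$. Define
\[
\varphi=\sum_{m\geq1}m\,\varphi_m,\qquad\psi=\sum_{m\geq1}\varphi_m.
\]
By (ii), both series are locally finite on $\T\setminus\{1\}$ and converge in $L^p$ for every $p<\infty$. In particular, for $f\in\K_\Theta\cap H^\infty$,
\begin{equation}\label{eq:series}
A_\varphi f=\sum_mm\,A_{\varphi_m}f,\qquad A_\psi f=\sum_mA_{\varphi_m}f,
\end{equation}
where operators without a superscript act on $\K_\Theta$.

\medskip\noindent
\emph{The blocks are almost diagonal.}
Let $\Pi_m=\Theta_1\cdots\Theta_{m-1}$. Then $\K_\Theta=\bigoplus_m\Pi_m\K_{\Theta_m}$, and the projection $Q_m$ onto the $m$th summand satisfies
\begin{equation}\label{eq:kernel-split}
Q_mK_\lambda^\Theta=\overline{\Pi_m(\lambda)}\,\Pi_mK_\lambda^{\Theta_m}.
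\end{equation}
Let $J_m:\K_\Theta\to L^2(\varphi_m\,d\ell)$ be the inclusion, so that $A_{\varphi_m}=J_m^*J_m$. Since $\abs{\Pi_j}=1$ on $\T$, we have $\norm{J_mQ_j}^2=\mathcal E(\varphi_m,\Theta_j)$. Hence $\norm{J_mQ_m}=1$, and by (iii),
\[
\norm{J_m(I-Q_m)}\leq\sum_{j\neq m}\norm{J_mQ_j}\leq2^{-m}.
\]
The same bound shows that $J_m=\sum_jJ_mQ_j$ converges in norm, so $A_{\varphi_m}$ is compact. It also gives
\begin{equation}\label{eq:almost-diagonal}
A_{\varphi_m}=Q_mA_{\varphi_m}Q_m+E_m,\qquad\norm{E_m}\leq3\cdot2^{-m}.
\end{equation}
Multiplication by $\Pi_m$ identifies $A_{\varphi_m}^{\Theta_m}$ with $Q_mA_{\varphi_m}Q_m$ on the range of $Q_m$.

\medskip\noindent
\emph{The kernel tests hold.}
From \eqref{eq:block-data}, \eqref{eq:kernel-split}, and \eqref{eq:almost-diagonal},
\begin{equation}\label{eq:dominated}
\norm{A_{\varphi_m}k_\lambda}\leq2^{-m}\norm{Q_mk_\lambda}+\norm{E_m}\leq4\cdot2^{-m}.
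\end{equation}
Together with \eqref{eq:series} and \eqref{eq:symmetry}, this proves that $\rho(A_\varphi)$ and $\rho(A_\psi)$ are finite.

Now let $\lambda\to1$. For each $m$,
\[
\norm{Q_mK_\lambda^\Theta}^2=\abs{\Pi_m(\lambda)}^2\,\frac{1-\abs{\Theta_m(\lambda)}^2}{1-\abs\lambda^2}\longrightarrow\abs{\Theta_m'(1)}\in[1,\infty).
\]
Summing over $m$ shows that $\norm{K_\lambda^\Theta}\to\infty$. Hence $Q_mk_\lambda\to0$ for every $m$, and so $k_\lambda\rightharpoonup0$. By compactness, $\norm{A_{\varphi_m}k_\lambda}\to0$ for every $m$. The bound \eqref{eq:dominated} allows us to take this limit term by term in \eqref{eq:series}. Thus $A_\varphi k_\lambda$ and $A_\psi k_\lambda$ tend to zero in norm, and \eqref{eq:symmetry} gives the same for $\tilde k_\lambda$.

\medskip\noindent
\emph{The operators are not controlled by the tests.}
By \eqref{eq:block-data}, there is a unit vector $f_m\in\Pi_m\K_{\Theta_m}$ with $\int\varphi_m\abs{f_m}^2d\ell=1$. The functions $f_m$ are bounded and orthonormal. Since every $\varphi_j$ is nonnegative,
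\[
\inner{A_\varphi f_m}{f_m}\geq m,\qquad\inner{A_\psi f_m}{f_m}\geq1.
\]
So $A_\varphi$ is unbounded. By \eqref{eq:series} and \eqref{eq:almost-diagonal}, $A_\psi$ is the sum of a block diagonal operator of norm one and the norm convergent series $\sum_mE_m$. It is therefore bounded, and the second inequality shows that it is not compact.
\end{proof}

\section{The sharp logarithmic inequality}

In this section $\Theta$ is any nonconstant inner function. We identify $\K_\Theta$ with $L^2(\sigma)$, and a bounded Borel function on $\T$ also denotes the corresponding multiplication operator on $L^2(\sigma)$. Let
\[
b_\lambda(z)=\frac{z-\lambda}{1-\overline\lambda z},\qquad\lambda\in\D.
\]

\subsection{Commutators and barycenters}

\begin{lemma}\label{lem:commutator}
Let $A$ be a bounded self-adjoint truncated Toeplitz operator with $\rho(A)\leq1$. For $\lambda\in\D$ and $f\in L^2(\sigma)$,
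\[
\norm{[A,b_\lambda]}\leq4,
\qquad
\abs{\inner{Ab_\lambda f}{b_\lambda f}-\inner{Af}f}\leq4\norm f\,\bigl|\langle f,\tilde k_\lambda\rangle\bigr|.
\]
If $\zeta$ is an atom of $\sigma$ and $e_\zeta=\sigma(\{\zeta\})^{-1/2}1_{\{\zeta\}}$, then $\norm{Ae_\zeta}\leq1$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the span of $\tilde k_\lambda$, and let $D=\overline{b_\lambda}Ab_\lambda-A$. Suppose that $f\in\K_\Theta\cap H^\infty$ and $Pf=0$. Then $\Cj f$ vanishes at $\lambda$, so $\Cj f/b_\lambda\in\K_\Theta$. Applying $\Cj$, we see that the analytic function $b_\lambda f$ belongs to $\K_\Theta$. By taking boundary values, it agrees with the product $b_\lambda f$ formed in $L^2(\sigma)$. If $g$ is a second function of this kind and $\varphi$ is a symbol of $A$, then
\[
\inner{Ab_\lambda f}{b_\lambda g}=\int\varphi\abs{b_\lambda}^2f\overline g\,d\ell=\inner{Af}g.
\]
Such functions are dense in $\ker P$, because $\tilde k_\lambda$ is bounded. Thus $(I-P)D(I-P)=0$, that is,
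\[
D=DP+PD(I-P).
\]
By \eqref{eq:clark-kernels}, $b_\lambda\tilde k_\lambda$ is a unimodular multiple of $k_\lambda$ in $L^2(\sigma)$. Hence $\norm{PD}=\norm{DP}\leq2$. Both estimates follow, since $[A,b_\lambda]=b_\lambda D$.

As $t\uparrow1$, the functions $\xi\mapsto(1-t)/(1-t\overline\zeta\xi)$ converge boundedly on $\T$ to $1_{\{\zeta\}}$. By \eqref{eq:clark-kernels}, $e_\zeta$ is therefore a norm limit of unimodular multiples of the kernels $k_{t\zeta}$.
\end{proof}

The next fact is standard (compare \cite{DE}); we include the short proof.

\begin{lemma}\label{lem:barycenter}
Let $p$ be a probability measure on $\T$ with no atom of mass at least $\frac12$. Then $\int b_\lambda\,dp=0$ for some $\lambda\in\D$.
\end{lemma}

\begin{proof}
By compactness, there are $\epsilon>0$ and $q<\frac12$ such that $p(\{\zeta:\abs{\zeta-\xi}<\epsilon\})\leq q$ for every $\xi\in\T$. As $t\uparrow1$, we have $b_{t\xi}(\zeta)\to-\xi$ uniformly for $\abs{\zeta-\xi}\geq\epsilon$. Hence the continuous function $G(\lambda)=\int b_\lambda\,dp$ satisfies
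\[
\operatorname{Re}\bigl(\overline\xi\,G(t\xi)\bigr)\leq q-(1-q)+o(1)<0
\]
for all $\xi\in\T$ when $t$ is near $1$. So $G$ has winding number one on the circle $\abs\lambda=t$ and vanishes inside it.
\end{proof}

\subsection{Proof of the logarithmic theorem}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The lower bound is contained in Lemma~\ref{lem:block}. The bound for rank $n$ follows from \eqref{eq:log} and $\norm A_{\HS}\leq\sqrt n\norm A$. It remains to prove \eqref{eq:log}.

The real and imaginary parts of $A$ are truncated Toeplitz operators. By \eqref{eq:symmetry}, passing to either of them increases neither $\rho$ nor the Hilbert--Schmidt norm, and one of them has norm at least $\frac12\norm A$. We may therefore assume that $A$ is self-adjoint. After multiplying by a real scalar, we may also assume that $\rho(A)=1$ and that $\norm A$ is an eigenvalue of $A$. Put
\[
R=\frac{\norm A_{\HS}^2}{\norm A^2},\qquad\delta=\frac1{2+\log R}\leq\frac12.
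\]
We must show that $\norm A^2\leq C/\delta$.

The function $t\mapsto\int_\T\abs{(2+\omega)/\sqrt5}^{2-2t}d\ell(\omega)$ is logarithmically convex. It equals $1$ at $t=0$ and, by the strict Cauchy--Schwarz inequality, is less than $1$ at $t=\frac12$. Hence there is an absolute constant $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:gain}
\int_\T\abs{\frac{2+\omega}{\sqrt5}}^{2-2\delta}d\ell(\omega)\leq e^{-3\gamma\delta},
\qquad
\Bigl(\frac34\Bigr)^\delta\leq e^{-3\gamma\delta}.
\end{equation}

\medskip\noindent
\emph{Step 1: a family of weighted eigenvalue problems.}
The formula
\[
\mu(E)=\norm{1_EA}_{\HS}^2\big/\norm A_{\HS}^2
\]
defines a probability measure $\mu\ll\sigma$ on $\T$. Call a bounded real Borel function $u$ \emph{admissible} if $\int e^ud\mu=1$. For such $u$, put
\[
\Lambda(u)=\sup\Bigl\{\inner{Af}f:\int\abs f^2e^{-\delta u}d\sigma=1\Bigr\},
\qquad
M(u)=\norm u_\infty+\norm{[A,u]}.
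\]
The number $\Lambda(u)$ is positive and is the largest eigenvalue of the compact operator $e^{\delta u/2}Ae^{\delta u/2}$. So the supremum is attained at a vector $f$ with
\begin{equation}\label{eq:euler}
e^{\delta u}Af=\Lambda(u)f.
\end{equation}
Admissibility means that $\norm{e^{u/2}A}_{\HS}=\norm A_{\HS}$. By H\"older's inequality,
\[
\int e^{2\delta u}\abs{Af}^2d\sigma
\leq\Bigl(\int e^u\abs{Af}^2d\sigma\Bigr)^{2\delta}\norm{Af}^{2-4\delta}
\leq R^{2\delta}\norm A^2\norm f^2.
\]
Since $R^\delta\leq e$, it follows from \eqref{eq:euler} that
\begin{equation}\label{eq:apriori}
\Lambda(u)\leq e\norm A.
\end{equation}

\medskip\noindent
\emph{Step 2: an almost optimal weight.}
Let $F(u)=\Lambda(u)\exp(-\gamma\delta M(u)/10)$. Then $F(0)=\norm A$, and $F$ is bounded by \eqref{eq:apriori}. Fix an admissible $u$ with $F(u)\geq e^{-\gamma\delta}\sup F$, and write $\Lambda=\Lambda(u)$. From $F(u)\geq e^{-\gamma\delta}\norm A$ and \eqref{eq:apriori}, we obtain
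\begin{equation}\label{eq:regular}
\norm A\leq e^{\gamma\delta}\Lambda,\qquad\delta M(u)\leq C.
\end{equation}
The choice of $u$ also gives
\begin{equation}\label{eq:competitor}
\Lambda(u')\leq e^{2\gamma\delta}\Lambda
\qquad\text{for every admissible $u'$ with }M(u')\leq M(u)+10.
\end{equation}

Let $f$ be a maximizer for $\Lambda(u)$. By \eqref{eq:regular}, $\norm{e^{\pm\delta u}}_\infty\leq C$, and hence $\norm f\leq C$. Expanding the exponential in its power series, we also have
\[
\norm{[A,e^{\delta u}]}\leq\delta\norm{[A,u]}e^{\delta\norm u_\infty}\leq C.
\]
If $v$ is a unit vector with $\norm{Av}\leq1$, then $\norm{Ae^{\delta u}v}\leq C$. So \eqref{eq:euler} yields
\begin{equation}\label{eq:orthogonal}
\abs{\inner fv}=\Lambda^{-1}\abs{\inner f{Ae^{\delta u}v}}\leq C/\Lambda.
\end{equation}
This applies to every $\tilde k_\lambda$ and, by Lemma~\ref{lem:commutator}, to every $e_\zeta$.

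We claim that
\begin{equation}\label{eq:claim}
\Lambda\leq e^{-\gamma\delta}\Lambda+C/\Lambda.
\end{equation}
The claim gives $\Lambda^2\leq C/\delta$, and then \eqref{eq:regular} completes the proof. To prove it, we consider two cases for the probability measure $p=e^u\mu$.

\medskip\noindent
\emph{Step 3: every atom of $p$ has mass less than $\frac12$.}
Take $\lambda$ from Lemma~\ref{lem:barycenter}. For $\omega\in\T$, put
\[
\chi_\omega=\frac{2+\omega b_\lambda}{\sqrt5},\qquad u_\omega=u+\log\abs{\chi_\omega}^2.
\]
On $\T$ we have $\abs{\chi_\omega}^2=1+\frac45\operatorname{Re}(\omega b_\lambda)$. Hence $u_\omega$ is admissible and $\norm{u_\omega-u}_\infty\leq\log5$. Moreover,
\[
\log\abs{\chi_\omega}^2=\log\tfrac45-2\operatorname{Re}\sum_{j\geq1}\frac{(-\omega b_\lambda)^j}{j2^j},
\]
and Lemma~\ref{lem:commutator} bounds the commutators of $A$ with $b_\lambda^j$ and its conjugate by $4j$. Thus $\norm{[A,u_\omega-u]}\leq8$, so that $M(u_\omega)\leq M(u)+10$. By \eqref{eq:competitor},
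\[
\inner{A\chi_\omega f}{\chi_\omega f}\leq e^{2\gamma\delta}\Lambda\int\abs f^2\abs{\chi_\omega}^{2-2\delta}e^{-\delta u}d\sigma.
\]
We integrate this inequality with respect to $d\ell(\omega)$. Since $\abs{b_\lambda}=1$ on $\T$, \eqref{eq:gain} shows that the integral of the right side is at most $e^{-\gamma\delta}\Lambda$. The integral of the left side equals
\[
\tfrac45\inner{Af}f+\tfrac15\inner{Ab_\lambda f}{b_\lambda f}.
\]
By Lemma~\ref{lem:commutator} and \eqref{eq:orthogonal}, this is at least $\Lambda-C/\Lambda$. We have proved \eqref{eq:claim} in this case.

\medskip\noindent
\emph{Step 4: $q=p(\{\zeta\})\geq\frac12$ for some $\zeta$.}
Since $p\ll\sigma$, the point $\zeta$ is an atom of $\sigma$. Put
\[
g=f-\inner f{e_\zeta}e_\zeta,
\qquad
u'=u-(\log2)1_{\{\zeta\}}-\log\bigl(1-\tfrac q2\bigr).
\]
Then $u'$ is admissible and $\norm{u'-u}_\infty\leq\log2$. Multiplication by $1_{\{\zeta\}}$ is the projection onto the span of $e_\zeta$, so $\norm{[A,1_{\{\zeta\}}]}\leq2$ by Lemma~\ref{lem:commutator}. Hence $M(u')\leq M(u)+10$. The function $g$ vanishes at $\zeta$. Elsewhere $g=f$ and $u'\geq u+\log\frac43$. By \eqref{eq:competitor} and \eqref{eq:gain},
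\[
\inner{Ag}g\leq e^{2\gamma\delta}\Lambda\int\abs g^2e^{-\delta u'}d\sigma
\leq e^{2\gamma\delta}\Bigl(\frac34\Bigr)^\delta\Lambda\leq e^{-\gamma\delta}\Lambda.
\]
On the other hand, \eqref{eq:orthogonal} gives
\[
\abs{\inner{Af}f-\inner{Ag}g}\leq2\norm f\norm{Ae_\zeta}\abs{\inner f{e_\zeta}}\leq C/\Lambda.
\]
This proves \eqref{eq:claim} in the remaining case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cohn}]
By mollifying as in Step~3 of Lemma~\ref{lem:block}, we may assume that $d\nu=h\,d\ell$ with $h\geq0$ smooth. Theorem~\ref{thm:log} and Lemma~\ref{lem:positive} give
\[
\norm{A_h}^2\leq C\log n\,\rho(A_h)^2\leq C\log n\,\norm{A_h}\,\beta(A_h),
\]
which is the required inequality. Lemma~\ref{lem:block} shows that the order is optimal.
\end{proof}

\section{Concluding remarks}

\begin{remark}[Relation to \cite{NV}]\label{rem:NV}
By Lemma~\ref{lem:positive}, positive operators satisfy
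\[
\frac{\rho(A)}{\norm A}\leq\left(\frac{\beta(A)}{\norm A}\right)^{1/2}.
\]
So any sequence of positive blocks on which Cohn's test degenerates also defeats the stronger test. The existence of such sequences is implicit in the work of Nazarov and Volberg. We used the explicit blocks of Lemma~\ref{lem:block} because they keep the argument self-contained and attain the optimal order in Theorem~\ref{thm:log}.
\end{remark}

\begin{remark}[Comparison with the Bergman space]
In \cite{Looi}, operators of rank one with arbitrarily small Berezin transform are norm limits of Toeplitz operators with smooth symbols. Nothing similar can happen on a model space. By Theorem~\ref{thm:log}, a truncated Toeplitz operator with $\norm A=1$ and $\rho(A)\leq\epsilon$ has rank at least $\exp(c/\epsilon^2)$ when $\epsilon$ is small. Our blocks have this size, up to the constant in the exponent.
\end{remark}

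\begin{remark}[What is not decided here]
We do not describe the inner functions for which the thesis holds. The positive results of \cite{BCFMT} show that the loss in \eqref{eq:log} disappears for some of them. Also, the symbol $\psi$ in Theorem~\ref{thm:main} is unbounded, and we make no assertion about kernel tests for compactness with bounded symbols.
\end{remark}

\end{document}
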